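# Free cocompact actions on rationally acyclic spaces: sharp fixed-set congruences and a torsion-free obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fowler proved that the orbifold group of a finite group action on a finite aspherical complex is of type FH(ℚ) if all fixed-set components of all nontrivial subgroups have Euler characteristic zero. We show that vanishing is needed only for cyclic subgroups. A congruence suffices for noncyclic hyperelementary subgroups, and all other subgroups can be ignored. The class of subgroups, the modulus and the coefficient ring in our theorem are optimal. We also construct rational Poincaré duality groups with finite classifying space that are not the fundamental group of any closed polyhedral ℚ-homology manifold with ℚ-acyclic universal cover.

## 1. Introduction

Let $R$ be a subring of $\mathbb Q$. As in [Fo], a group is $FH(R)$ if it is the fundamental group of a finite complex with $R$-acyclic universal cover. Let $G$ be a finite group and $B$ a finite aspherical $G$-CW complex. Let $\Gamma=\pi_1(EG\times_GB)$, the group of all lifts of elements of $G$ to $\widetilde B$.

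### Previous results

Fowler's Main Theorem [Fo] says that $\Gamma$ is $FH(\mathbb Q)$ if $\chi(Z)=0$ for every component $Z$ of $B^H$ and every nontrivial $H\le G$. I know of no later weakening of this hypothesis. The known necessary conditions come from traces and involve only cyclic subgroups [Br], [Fo, §4.1]. Leary [Le] showed that traces do not detect everything, by constructing groups of type $FL$ over $\mathbb C$ but not over $\mathbb Q$. Cappell, Weinberger and Yan [CWY] found congruences for the related problem of changing $B^G$ while keeping the integral homotopy type of $B$.

Fowler also asked whether every finitely presented rational Poincaré duality group is the fundamental group of a closed $\mathbb Q$-homology manifold with $\mathbb Q$-acyclic universal cover [Fo, Question 1.2]. The counterexamples I know are lattices with torsion; see the account of Fowler's thesis and of the case of involutions in [FP, §B.7]. Fowler's torsion-free example [Fo, Theorem 2.1] and the recent $PD_4$ group of [OA] are counterexamples to *aspherical* realization. Fowler's group does have a manifold model with $\mathbb Q$-acyclic universal cover.

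### New results

A finite group is *$p$-hyperelementary* if it has the form $C\rtimes P$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$. For a component $Z$ of $B^H$, let $m(H,Z)$ be the index of $H$ in the stabilizer of $Z$ in $N_GH$.

**Theorem A.** *Suppose that for all $H\le G$ and all components $Z$ of $B^H$:*

* *(i) $\chi(Z)=0$ if $H$ is nontrivial and cyclic;*
* *(ii) $\chi(Z)/m(H,Z)\in p\mathbb Z_{(p)}$ if $H$ is noncyclic and $p$-hyperelementary.*

*Then $\Gamma$ is $FH(\mathbb Z[1/|G|])$, and hence $FH(\mathbb Q)$.*

We prove a more general statement, which needs no torsion-free subgroup of finite index. Let $\Gamma$ be any finitely presented group. Let $Y$ be an $R$-acyclic $\Gamma$-CW complex with finitely many orbits of cells, whose stabilizers are finite of order invertible in $R$. For a finite subgroup $H\le\Gamma$, put $WH=N_\Gamma H/H$ and
$$w(H)=\sum_{\sigma\in \mathrm{cells}(Y^H)/WH}\frac{(-1)^{\dim\sigma}}{|(WH)_\sigma|}.$$

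**Theorem A′.** *Suppose that (i) $w(H)=0$ for all nontrivial finite cyclic $H$, and (ii) $w(H)\in p\mathbb Z_{(p)}$ for all $p$ and all noncyclic $p$-hyperelementary $H$. Then $\Gamma$ is $FH(R)$, by a complex of dimension at most $\max(3,\operatorname{cd}_R\Gamma)$.*

In an $FH(R)$ group the orders of finite subgroups are invertible in $R$. So for contractible $Y$ we obtain the smallest possible coefficient ring.

For the converse, let $\mathcal R(\Gamma)=\operatorname{colim}_K K_0(\mathbb QK)$, taken over the finite subgroups $K$ with induction and conjugation maps. Consider the condition

> **(I)** The map $\mathcal R(\Gamma)\to K_0(\mathbb Q\Gamma)$ is injective.

This is the degree-zero assembly map for the family of finite subgroups, so the Farrell–Jones conjecture predicts (I) for all groups. It holds for hyperbolic and CAT(0) groups [BL]. It also holds for groups of finite asymptotic dimension with a cocompact $\underline E\Gamma$ [BR]. Write $1_K\in \mathcal R(\Gamma)$ for the trivial representation of $K$, and put $\varepsilon(Y)=\sum_{\sigma\in Y/\Gamma}(-1)^{\dim \sigma}1_{\Gamma_\sigma}$ (compare [LR]).

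**Theorem B.** *Let $R=\mathbb Q$ and assume (I).*

1. *$\Gamma$ is $FH(\mathbb Q)$ if and only if $\varepsilon(Y)\in\mathbb Z\cdot 1_{\{1\}}$.*
2. *If $\Gamma$ is $FH(\mathbb Q)$, then A′(i) holds, and A′(ii) holds for each $H$ such that $WH$ has no element of order $p$.*

Part 1 is formal. The necessity of (i) is essentially Brown's [Br] and does not use (I). The new part is the congruence. For instance, under (I), Theorem A′ is an equivalence for all actions of $(\mathbb Z/p)^2$, $Q_8$, $A_5$, or a group of squarefree order.

**Theorem C.**

1. *Let $G$ be noncyclic and $p$-hyperelementary, and let $a\ge1$. There is a finite aspherical $G$-complex $B$ such that $B^H$ is connected with $\chi=0$ for every proper subgroup $H$, and $B^G$ has two components, with $\chi=a$ and $\chi=-a$. Its group $\Gamma$ is $FH(\mathbb Q)$ if and only if $p\mid a$.*
2. *Condition A(i) alone implies $FH(\mathbb Q)$ for all actions of a finite group $G$ if and only if $G$ is cyclic.*

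So no group can be dropped from (ii), and the modulus cannot be lowered.

Finally we address Fowler's question. A *closed polyhedral $\mathbb Q$-homology $n$-manifold* is a finite simplicial complex with the local rational homology of $\mathbb R^n$.

**Theorem D.** *For every $n\ge19$ there is an orientable $PD_n(\mathbb Q)$ group $\Gamma$ with a finite $K(\Gamma,1)$, hence torsion-free, with the following property. No closed topological manifold or closed polyhedral $\mathbb Q$-homology manifold has fundamental group $\Gamma$ and $\mathbb Q$-acyclic universal cover.*

Theorems A, A′, C and D are unconditional. I do not prove Theorem B without (I), or Theorem D for arbitrary ANR $\mathbb Q$-homology manifolds.

## 2. Finite models

An *$R$-equivalence* is a map inducing isomorphisms on $\pi_1$ and on the $R$-homology of universal covers. The following is Wall's finiteness argument with coefficients in $R$.

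**Lemma 1.** *Let $E$ be a connected CW complex with finitely presented fundamental group $\Gamma$, and let $d\geq3$. Suppose $C_*(\widetilde E;R)$ is chain equivalent to a bounded complex $P_*$ of finitely generated projective $R\Gamma$-modules, with $P_i=0$ for $i>d$. If $\sum(-1)^i[P_i]\in\mathbb Z\cdot[R\Gamma]$, then there is an $R$-equivalence $X\to E$ with $X$ finite and $\dim X\le d$.*

*Proof.* Start with a $\pi_1$-isomorphism from a finite 2-complex $X$, and put $M_i=H_i(\widetilde E,\widetilde X;R)$. Suppose $M_i=0$ for $i<k$, as holds for $k=2$. The mapping cone is equivalent to a bounded complex of finitely generated projectives, so $M_k$ is finitely generated.

The relative Hurewicz theorem, applied to the $R$-localizations of the universal covers, gives $M_k=\pi_k(E,X)\otimes R$. We can therefore kill $M_k$ by attaching finitely many $k$-cells along unit multiples of generators. This does not change $\pi_1X$.

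Do this for $k=2,\dots,d-1$. The cone is now equivalent to a bounded projective complex in degrees $\le d$ with homology only in degree $d$. So $M_d$ is projective, and it is stably free by hypothesis. Wedge $(d-1)$-spheres onto $X$ to make it free, and attach $d$-cells along a basis. ∎

In the setting of Theorem A′, $C_*(Y;R)$ is a finite projective resolution of $R$. Its class is
$$[R]=\sum_{\sigma\in Y/\Gamma}(-1)^{\dim\sigma}\,[R[\Gamma/\Gamma_\sigma]]\in K_0(R\Gamma).$$
Taking $E=B\Gamma$ in Lemma 1 gives
$$\Gamma\text{ is }FH(R)\iff [R]\in\mathbb Z\cdot[R\Gamma],\tag{1}$$
together with the dimension bound in Theorem A′.

## 3. Two identities for finite groups

Let $A(K)$ be the Burnside ring of a finite group $K$. An element of $A(K)\otimes\mathbb Q$ is determined by its *marks* $S\mapsto|S^L|$, for $L\le K$. Let $e^K_L$ be the idempotent with mark 1 on the conjugates of $L$ and mark 0 elsewhere. Put $e_K=e_K^K$. Comparing marks gives
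$$\operatorname{ind}_L^Ke_L=|N_KL:L|\,e_L^K.\tag{2}$$

We use two standard facts [Dr, Gl, Yo].

* $e_K=|K|^{-1}\sum_{L\le K}|L|\,\mu(L,K)\,[K/L]$, where $\mu$ is the Möbius function of the subgroup lattice.
* An idempotent lies in $A(K)_{(p)}$ if its mark at $L$ depends only on the conjugacy class of $O^p(L)$, the smallest normal subgroup of $L$ of $p$-power index.

A group $L$ is $p$-hyperelementary exactly when $O^p(L)$ is cyclic. Hence
$$f_K=\sum_{(L)\ p\text{-hyperelementary}}e_L^K\quad\text{lies in }A(K)_{(p)}.$$

Assume $|K|\in R^\times$. Then all $RK$-lattices are projective, so $K_0(RK)$ is a ring under $\otimes_R$ and equals the Grothendieck group of all finitely generated modules. Let $\lambda\colon A(K)\to K_0(RK)$ be the ring homomorphism $S\mapsto[RS]$. It commutes with induction and inflation.

**Lemma 2.** *$\lambda(f_K)=1$ in $K_0(RK)_{(p)}$.*

*Proof.* Let $I$ be the kernel of $K_0(RK)\to K_0(\mathbb QK)$. We recall Swan's argument that $I^2=0$ [Sw]. The group $I$ is generated by classes of $\mathbb F_\ell K$-modules, for primes $\ell\notin R^\times$. The product of such a class with $y\in I$ depends only on the reduction of $y$ modulo $\ell$. That reduction is zero by the Brauer–Nesbitt theorem.

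The marks of $1-f_K$ vanish on cyclic subgroups, so its character is zero. Thus $\lambda(1-f_K)$ is an idempotent in $I_{(p)}$, and so it is zero. ∎

**Lemma 3.** *Let $H$ be noncyclic and $p$-hyperelementary, with $|H|\in R^\times$. Then $pe_H\in A(H)_{(p)}$, and $\lambda(pe_H)=0$ in $K_0(RH)_{(p)}$.*

*Proof.* Write $H=C\rtimes P$. Since $O^p(L)=L\cap C$, there is an idempotent $u\in A(H)_{(p)}$ with mark 1 exactly on the subgroups containing $C$.

Let $N\trianglelefteq H$ be contained in $C\Phi(P)$, where $\Phi$ denotes the Frattini subgroup. If $L\supseteq C$ and $LN=H$, then $L=H$. Comparing marks gives $e_H=u\cdot\inf(e_{H/N})$. It therefore suffices to prove the lemma for one such quotient $H/N$.

*Case 1: $P$ is noncyclic.* Pass to $E=P/\Phi(P)$, which is elementary abelian of rank at least 2. If $|E:L|=p^j$, the coefficient of $[E/L]$ in $e_E$ is $(-1)^jp^{j(j-3)/2}$. Hence $pe_E\in A(E)$.

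The ring $RE$ is a product of $R$ and copies of $R[\zeta_p]$, and each $R[E/L]$ is a sum of some of these factors. So $\lambda(pe_E)$ is an integer combination of the classes of the factors. These classes are linearly independent in $K_0(\mathbb QE)$. Since $pe_E$ has zero character, $\lambda(pe_E)=0$.

*Case 2: $P$ is cyclic.* Then $P$ acts nontrivially on some Sylow $q$-subgroup of $C$. As $q\neq p$, it acts nontrivially on the quotient $C_q$ of order $q$. The kernel of this action is a proper subgroup of $P$, so it lies in $\Phi(P)$. We may thus assume that $H=C_q\rtimes P$, with $1\ne P\le\Delta=(\mathbb Z/q)^\times$.

Let $Q<P$ have index $p$. Every subgroup of $H$ is conjugate to $J$ or $C_qJ$ for some $J\le P$. Checking marks on these subgroups gives
$$pe_H=p[H/H]-[H/C_qQ]-p[H/P]+[H/Q].$$

Put $O=R[\zeta_q]$. Then $RH=RP\times(O\rtimes P)$, where the second factor is the twisted group ring. Over $RP$ the four terms cancel.

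Since $q\in R^\times$, the extension $O/R$ is unramified and Galois with group $\Delta$. By Galois descent, $M\mapsto M^P$ identifies $K_0(O\rtimes P)$ with $K_0(O^P)$. For $J\le P$, it takes the component $O\otimes_RR[P/J]$ of $R[H/J]$ to $O^J$. So the remaining component of $\lambda(pe_H)$ is
$$[O^Q]-p[O^P]\in K_0(O^P).$$

Let $D$ be the largest subgroup of $\Delta$ of order prime to $p$. Then $O^Q=O^P\otimes_{O^{PD}}O^{QD}$, by Galois theory of unramified extensions. Our class is therefore extended from a class of rank zero over the Dedekind ring $O^{PD}$. Its order divides the class number of $F=\mathbb Q(\zeta_q)^{PD}$.

The field $F$ is a Galois $p$-extension of $\mathbb Q$ in which at most one finite prime ramifies. Such a field has class number prime to $p$ [Was, Theorem 10.4]. So the class vanishes after localizing at $p$. ∎

## 4. Proofs of Theorems A′ and A

*Proof of Theorem A′.* Let $A(\Gamma)$ be the free abelian group on the isomorphism classes of $\Gamma$-sets $\Gamma/K$ with $K$ finite. Define $w_H(S)=\sum_{s\in S^H/WH}1/|(WH)_s|$, so that
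$$w(H)=\sum_{\sigma\in Y/\Gamma}(-1)^{\dim\sigma}w_H(\Gamma/\Gamma_\sigma).$$

The map $gK\mapsto L=g^{-1}Hg$ identifies the $WH$-orbits in $(\Gamma/K)^H$ with the $K$-conjugacy classes of subgroups $L\le K$ that are conjugate to $H$ in $\Gamma$. The stabilizer of $gK$ is isomorphic to $N_KL/L$. Thus
$$w_H(\Gamma/K)=\sum_{(L)_K,\ L\sim_\Gamma H}\frac1{|N_KL:L|}.\tag{3}$$

Fix a prime $p$ and put
$$y_p=\sum_{\sigma\in Y/\Gamma}(-1)^{\dim\sigma}\operatorname{ind}_{\Gamma_\sigma}^\Gamma f_{\Gamma_\sigma}\in A(\Gamma)_{(p)}.$$
By Lemma 2, $\lambda(y_p)=[R]$ in $K_0(R\Gamma)_{(p)}$. By (2) and (3),
$$y_p=\sum_{(H)\ p\text{-hyperelementary}}w(H)\operatorname{ind}_H^\Gamma e_H .$$
Only subgroups that fix a cell contribute. So the sum is finite, and all the orders involved are invertible in $R$. Hypothesis (i) turns it into
$$y_p=w(1)[\Gamma/1]+\sum_{(H)\ \text{noncyclic}}\frac{w(H)}p\operatorname{ind}_H^\Gamma(pe_H).$$

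By (ii) and Lemma 3, each term of the last sum lies in $A(\Gamma)_{(p)}$ and is killed by $\lambda$. Hence $w(1)\in\mathbb Z_{(p)}$, and $[R]=w(1)[R\Gamma]$ in $K_0(R\Gamma)_{(p)}$. This holds for every $p$, so $w(1)\in\mathbb Z$ and
$$[R]=w(1)[R\Gamma]\quad\text{in }K_0(R\Gamma).\tag{4}$$
Now apply (1). ∎

*Proof of Theorem A.* Take $Y=\widetilde B$ and $\pi=\pi_1B$. Since $\pi$ is torsion-free, a finite subgroup $H\le\Gamma$ maps isomorphically onto a subgroup $\bar H\le G$. By unique path lifting, a component $\widetilde Z$ of $Y^H$ is a component of the preimage of a component $Z$ of $B^{\bar H}$.

Suppose $\gamma\in\Gamma$ preserves $\widetilde Z$ and its image normalizes $\bar H$. Then $H$ and $\gamma H\gamma^{-1}$ fix a common point and have the same image in $G$, so they are equal. It follows that the stabilizer of $\widetilde Z$ in $N_\Gamma H$ maps onto the stabilizer of $Z$ in $N_G\bar H$. Its kernel is the deck group of $\widetilde Z\to Z$.

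The $WH$-orbit of $\widetilde Z$ therefore contributes exactly $\chi(Z)/m(\bar H,Z)$ to $w(H)$. Summing over these orbits verifies the hypotheses of Theorem A′. ∎

## 5. The converse and sharpness

*Proof of Theorem B.* The class $\varepsilon(Y)$ maps to $[\mathbb Q]$, so part 1 follows from (1) and (I).

Let $H\neq1$ be finite cyclic. For a projective module, add up the coefficients of its Hattori–Stallings rank at the conjugacy classes of generators of $H$. By (3), on $\mathbb Q[\Gamma/K]$ this gives
$$\frac{\#\{k\in K:\langle k\rangle\sim_\Gamma H\}}{|K|}=\frac{\varphi(|H|)}{|H|}\,w_H(\Gamma/K),$$
where $\varphi$ is Euler's function. On free modules it gives zero. So (1) forces $w(H)=0$.

Now let $H=C\rtimes P$ be noncyclic and $p$-hyperelementary, with no element of order $p$ in $WH$. Let $c$ generate $C$. A rational representation of $K$ is the same thing as an equivariant family of vector spaces $V=(V_s)$ over $S=\Gamma/K$. Define
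$$\psi(V)=\sum_{s\in S^H/WH}\frac{\operatorname{tr}(c\mid V_s)}{|(WH)_s|}\in\mathbb F_p .$$
The denominators are prime to $p$. A rational character takes the same integer value on all generators of $C$, and $N_\Gamma H$ normalizes $C$. So the trace is constant on the $N_\Gamma H$-orbits in $S^C$, and $\psi$ is well defined.

Induction and conjugation are given by pushforward along $\Gamma$-maps $f\colon S'\to S$. For a family $V$ over $S'$ and $s\in S^H$,
$$\operatorname{tr}(c\mid(f_*V)_s)=\sum_{t\in f^{-1}(s)^C}\operatorname{tr}(c\mid V_t)\equiv\sum_{t\in f^{-1}(s)^H}\operatorname{tr}(c\mid V_t)\pmod p,$$
because $H/C$ is a $p$-group. Divide by $|(WH)_s|$ and group the points $t$ into $(WH)_s$-orbits. This gives $\psi(f_*V)=\psi(V)$.

Thus $\psi$ is a homomorphism $\mathcal R(\Gamma)\to\mathbb F_p$. It kills $1_{\{1\}}$ and sends $\varepsilon(Y)$ to $w(H)$ modulo $p$. Part 1 finishes the proof. ∎

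*Proof of Theorem C.* Let $\mathcal F$ be a nonempty family of subgroups of $G$, closed under conjugation and passage to subgroups. Let $T$ be the $G$-graph with two fixed vertices $v_\pm$, joined by the set of edges $\coprod_{K\in\mathcal F}G/K$.

Let $Z_-$ be a wedge of $a$ circles. Let $Z_+$ be the product of a wedge of 2 circles and a wedge of $a+2$ circles. Then $\chi(Z_\pm)=1\pm a$. Form $B$ by attaching $Z_\pm$ to $T\times S^1$ at the points $(v_\pm,*)$. The group $G$ acts trivially on $S^1$ and on $Z_\pm$.

If $H\in\mathcal F$, then $B^H$ is connected with $\chi=0$. Otherwise $B^H$ has two $G$-invariant components $S^1\vee Z_\pm$, with $\chi=\pm a$.

The complex $B$ is nonpositively curved. So $\Gamma$ satisfies (I), and fixed sets in $\widetilde B$ are convex. For $H\notin\mathcal F$, let $H_+$ be the lift of $H$ fixing a chosen point over $(v_+,*)$. Then $w(H_+)=a/|N_GH:H|$. The map $WH_+\to N_GH/H$ has torsion-free kernel.

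For part 1, let $\mathcal F$ consist of the proper subgroups. If $p\mid a$, apply Theorem A. Otherwise apply Theorem B to $G_+$.

For part 2, the cyclic case is contained in Theorem A. If $G$ is noncyclic, let $\mathcal F$ consist of the cyclic subgroups and take $a=1$. A minimal noncyclic finite group is $C_p\times C_p$, $Q_8$, or of the form $C_q\rtimes C_{p^k}$ (Miller–Moreno). So for some $p$, the group $G$ has a maximal $p$-hyperelementary subgroup $H$ that is noncyclic. Maximality gives $p\nmid|N_GH:H|$. Theorem B applied to $H_+$ shows that $\Gamma$ is not $FH(\mathbb Q)$. ∎

**Corollary.** *A cocompact lattice $\Gamma<PSL_2(\mathbb C)$ is $FH(\mathbb Q)$ if and only if all its finite subgroups are cyclic.*

*Proof.* Take $Y=\mathbb H^3$. A nontrivial finite cyclic subgroup fixes a line, so it has $w=0$. If all finite subgroups are cyclic, Theorem A′ applies.

Otherwise some point stabilizer $\Gamma_y$ is noncyclic. Choose $H\le\Gamma_y$ as in the preceding proof. It fixes only $y$. So $WH$ is finite of order prime to $p$, and $w(H)=1/|WH|$. Apply Theorem B. ∎

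**Example.** Let $\Gamma_0$ be the orientation-preserving subgroup of the right-angled dodecahedral reflection group. By the Corollary, it is not $FH(\mathbb Q)$.

For a closed surface $\Sigma_g$ with $g\ge2$, the nontrivial finite subgroups of the lattice $\Gamma_0\times\pi_1\Sigma_g$ are copies of $C_2$, with $w=0$, and of $C_2^2$, with $w=2-2g$. So this lattice is $FH(\mathbb Z[1/2])$. Fowler's hypothesis fails for it, for every choice of $B$ and $G$, since by Smith theory $w(C_2^2)$ does not depend on that choice.

**Remark.** The restriction on $WH$ in Theorem B(2) is needed. Take $\Gamma$ from Theorem C(1) with $a=p$. By (4), $[\mathbb Q]=0$ for $\Gamma$, and hence by inflation for $\Gamma\times C_p$. But in that product $w(G_+)=1$.

## 6. Proof of Theorem D

The notation of this section is independent of §§3–5.

### 6.1. Rational thickenings

We use the rational $\pi$–$\pi$ theorem in the form of [Av, Theorem 16], which rests on [An]:

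> Let $(K,X)$ be a finite oriented rational Poincaré pair of dimension $n\ge6$, with $K$ and $X$ connected and $\pi_1X\cong\pi_1K$. Then there are a compact smooth $n$-manifold $N$ and a map $(N,\partial N)\to(K,X)$ that is a $\mathbb Q$-equivalence on both $N$ and $\partial N$.

Avramidi [Av] proved the next statement for integral duality groups, in terms of their integral dimension. We follow his strategy and remove the duality assumption.

**Proposition 4.** *Let $\pi$ have a finite classifying space $K$, and let $n\ge\max(6,\operatorname{cd}_{\mathbb Q}\pi+3)$. There is a compact oriented smooth $n$-manifold $N$ with connected boundary, with $\pi_1\partial N\cong\pi_1N=\pi$, and with $\mathbb Q$-acyclic universal cover.*

*Proof.* Let $C=C_*(\widetilde K;\mathbb Q)$, and let $C^{n-*}$ be its $n$-dual over $\mathbb Q\pi$. The homology of $C^{n-*}$ lies in degrees $\ge3$. By the Dold–Kan correspondence, there is a connected simplicial $\mathbb Q\pi$-module $V$ whose chain complex is quasi-isomorphic to $\Sigma^{-2}C^{n-*}$.

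The rational homology of $|V|$ is the free graded-commutative algebra on $\pi_*|V|$. The doubling map $\delta\colon V\to V$ acts on words of length $j$ by $2^j$. Using the suspension coordinate, form the equivariant pointed self-maps $\Sigma\delta-2^j\,\mathrm{id}$ of $\Sigma|V|$. Let $F$ be the reduced telescope of a sequence of these maps, with $j\geq 2$, in which each such $j$ occurs infinitely often. Then $F$ is simply connected, and exactly the words of length one survive in its reduced rational homology.

The linearization $\mathbb Q[V]/\mathbb Q[0]\to V$ is equivariant and left inverse to the Hurewicz map. It intertwines $\delta$ with multiplication by 2. After rescaling by the nonzero numbers $2-2^j$, its suspension extends over the telescope. In the derived category of $\mathbb Q\pi$ this gives
$$\widetilde C_*(F;\mathbb Q)\simeq\Sigma^{-1}C^{n-*}.$$

Put $E=\widetilde K\times_\pi F$. Then $C_*(\widetilde E;\mathbb Q)\simeq C\oplus\Sigma^{-1}C^{n-*}$, and the map $E\to K$ induces the first projection. By Lemma 1, there is a $\mathbb Q$-equivalence $X\to E$ with $X$ finite. Replace $K$ by the mapping cylinder of $X\to K$. Then $D=C_*(\widetilde K,\widetilde X;\mathbb Q)$ is chain equivalent to $C^{n-*}$.

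Since $C$ is a resolution of $\mathbb Q$, the diagonal induces an isomorphism
$$H_n(K,X;\mathbb Q)\cong H_n(C\otimes_{\mathbb Q\pi}D)=[C^{n-*},D],\qquad z\mapsto(-\cap z).$$
Choose $z$ corresponding to a chain equivalence. The other cap product $D^{n-*}\to C$ is its dual up to sign and homotopy, so it is also an equivalence. Thus $(K,X)$ is an oriented rational Poincaré pair, and the rational $\pi$–$\pi$ theorem applies. ∎

### 6.2. Reflections and the choice of $\pi$

Let $Z$ be a finite connected complex containing a flag complex $L$ with vertex set $S$. Let $Z_s$ be the closed star of $s$ in the barycentric subdivision of $L$. Put $A=(\mathbb Z/2)^S$ and
$$U(Z)=(A\times Z)/\!\sim,\qquad(a,z)\sim(a+s,z)\ \text{ for } z\in Z_s.$$

If $Z$ is aspherical, then so is $U(Z)$. Moreover, $\pi_1U(Z)$ embeds in $\widetilde W\rtimes\pi_1Z$, where $\widetilde W$ is the right-angled Coxeter group of the preimage of $L$ in $\widetilde Z$ [Da, §11.1].

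Each finitely generated special subgroup of $\widetilde W$ acts geometrically on a CAT(0) cube complex of dimension at most $\dim L+1$. It therefore has asymptotic dimension at most $\dim L+1$ [Wr]. The asymptotic dimension of a countable group is the supremum over its finitely generated subgroups, and it is subadditive in extensions [DS]. Hence
$$\operatorname{asdim}\pi_1Z<\infty\ \Longrightarrow\ \operatorname{asdim}\pi_1U(Z)<\infty.\tag{5}$$

Following Bestvina and Mess [BM], let $L_0$ be a flag triangulation of $S^1\cup_3e^2$. Put $B_0=U(\operatorname{Cone}L_0)$ and $\Lambda=\pi_1B_0$. Since $L_0$ is $\mathbb Q$-acyclic, excision gives $H_*(B_0,U(L_0);\mathbb Q\Lambda)=0$. As $U(L_0)$ is 2-dimensional, $\operatorname{cd}_{\mathbb Q}\Lambda\le2$.

The space $B_0$ is the real moment-angle complex of $L_0$. By [BBCG], $\Sigma B_0$ is the wedge of the double suspensions of the nonempty full subcomplexes of $L_0$. In particular $\Sigma^2\mathbb S/3$ is a stable retract of $B_0$, where $\mathbb S/3$ is the mod 3 Moore spectrum.

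Fix $n\ge19$ and put
$$\pi=\Lambda^8\times\mathbb Z^{n-19}.$$
This group has a finite classifying space and finite asymptotic dimension, and $\operatorname{cd}_{\mathbb Q}\pi\le n-3$.

A smash product is a stable retract of the corresponding product. Also $\mathbb S/3\wedge\mathbb S/3\simeq\mathbb S/3\vee\Sigma\mathbb S/3$. Since $16+7+(n-19)=n+4$, there is a split surjection of spectra
$$\rho\colon\Sigma^\infty B\pi_+\to\mathbb M:=\Sigma^{n+4}\mathbb S/3 .$$

### 6.3. Facts from surgery theory

Let $h_*(-)=H_*(-;\mathbb L(\mathbb R))[1/2]$, where $\mathbb L(\mathbb R)$ is the **4-periodic** $L$-spectrum. Its coefficients are $\mathbb Z[1/2]$ in degrees divisible by 4 and zero otherwise. With 2 inverted, decorations are immaterial and $\mathbb L(\mathbb Z)\simeq\mathbb L(\mathbb R)$. So the natural assembly map
$$\alpha\colon h_n(B\Gamma)\to L_n(\mathbb R\Gamma)[1/2]$$
factors through $L_n(\mathbb Z\Gamma)[1/2]$. Write $\sigma$ for the symmetric signature in $L_n(\mathbb R\Gamma)[1/2]$. We use four published results.

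* **(S1)** Let $M$ be a closed oriented topological $n$-manifold or polyhedral $\mathbb Q$-homology $n$-manifold, with a map $c\colon M\to B\Gamma$. Then $\sigma(M)=\alpha c_*[M]_h$ for a class $[M]_h\in h_n(M)$. See [R2, §16] for manifolds. See [CSW, BLM] for Witt spaces, which include polyhedral $\mathbb Q$-homology manifolds.
* **(S2)** The surgery obstruction of a degree-one normal map $M\to P$ maps to $\sigma(M)-\sigma(P)$. Obstructions add when normal maps that are equivalences on the boundary are glued along boundary components [R1, Wa].
* **(S3)** Let $V$ be a closed connected oriented smooth manifold of dimension $n-1\ge5$. Every element of $L_n(\mathbb Z[\pi_1V])$ is the obstruction of a normal cobordism from $\mathrm{id}_V$ to a homotopy equivalence $V'\to V$ [Wa, Theorems 5.8 and 6.5].
* **(S4)** The map $\alpha$ is injective if $\Gamma$ has a finite classifying space and finite asymptotic dimension [BR, Theorem B and its corollary].

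The obstruction below pairs torsion homology above degree $n$ with a negative homotopy group of $\mathbb L$. A related use of periodicity appears in [DFW].

### 6.4. The group $\Gamma$

We have $h_n(\mathbb M)=h_{-4}(\mathbb S/3)=\mathbb Z/3$. Choose $\xi\in h_n(B\pi)$ with $\rho_*\xi\ne0$. After multiplying $\xi$ by a power of 2, we may assume that $\alpha\xi$ is the image of some $x\in L_n(\mathbb Z\pi)$.

Take $N$ from Proposition 4. Realize $x$ by a normal cobordism on $\partial N$, and attach this cobordism to $N$. This gives a manifold $N'$ with boundary $V'$. It comes with a normal map $(N',V')\to(N,\partial N)$ that has obstruction $x$ and is a homotopy equivalence on the boundary.

Let $P$ be the mapping cylinder of $V'\to N$. Then $(P,V')$ is a Poincaré pair, and the normal map becomes a map $f\colon(N',V')\to(P,V')$ that is the identity on $V'$. Let $K\supset P$ be the mapping cylinder of the classifying map to a finite $B\pi$. The inclusion $P\subset K$ is a $\mathbb Q$-equivalence.

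Attach an external collar $V'\times[0,1]$ to each of $N'$, $P$ and $K$. Give its outer end a flag PL triangulation, and apply $U$. The resulting spaces are
$$\widehat Z=T\cup_{A\times V'}(A\times Z),\qquad Z=N',P,K.$$
Here $T=U(V'\times[0,1])$ is a compact PL manifold with boundary $A\times V'$. Orient the chamber indexed by $a$ with the sign $(-1)^{|a|}$, where $|a|$ is the number of nonzero coordinates. Then:

* $\widehat N'$ is a closed oriented PL $n$-manifold;
* $\widehat P$ is an oriented Poincaré complex, being a union of Poincaré pairs along their boundaries;
* $\widehat K$ is a finite aspherical complex.

Let $\Gamma=\pi_1\widehat K$. By van Kampen's theorem and excision, $\widehat P\subset\widehat K$ is a $\mathbb Q$-equivalence. So $\Gamma$ is an orientable $PD_n(\mathbb Q)$ group with a finite classifying space. By (5) and (S4), its assembly map $\alpha$ is injective.

The identity of $T$ and the copies of $f$ form a normal map $\widehat N'\to\widehat P$. The bundle data glue because $f$ is the identity on $V'$. Let $i_a\colon K\to\widehat K$ be the inclusion of the copy indexed by $a$. By (S2),
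$$\sigma(\widehat N')-\sigma(\widehat P)=\alpha\Big(\sum_{a\in A}(-1)^{|a|}(i_a)_*\xi\Big).\tag{6}$$

### 6.5. Nonexistence of a model

Suppose $M$ is a closed topological manifold or polyhedral $\mathbb Q$-homology manifold, with $\pi_1M=\Gamma$ and $\mathbb Q$-acyclic universal cover. Since $H^*(\Gamma;\mathbb Q\Gamma)=H^*_c(\widetilde M;\mathbb Q)$, the space $M$ is orientable and has dimension $n$.

Both $M$ and $\widehat P$ map to $\widehat K$ by $\mathbb R\Gamma$-chain equivalences. Orient $M$ so that $c_*[M]=t^2[\widehat P]$ in $H_n(\widehat K;\mathbb R)\cong\mathbb R$, for some real $t\neq0$. Multiplication by $t$ is a chain automorphism that multiplies a symmetric structure by $t^2$. Hence $\sigma(M)=\sigma(\widehat P)$.

By (S1), (6) and the injectivity of $\alpha$,
$$c_*[\widehat N']_h-c_*[M]_h=\sum_{a\in A}(-1)^{|a|}(i_a)_*\xi\quad\text{in }h_n(\widehat K).\tag{7}$$

The spectrum $\mathbb M$ is $(n+3)$-connected and $\dim V'=n-1$. So $\rho$ is null on $V'$ and factors through $K/V'$. Compose this factorization with the map $\widehat K\to K/V'$ that collapses $T$ and all copies of $K$ with $a\ne0$. We obtain
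$$\widehat\rho\colon\Sigma^\infty\widehat K_+\to\mathbb M,\qquad \widehat\rho\, i_0\simeq\rho,\qquad\widehat\rho\, i_a\simeq0\ \text{ for }a\ne0 .$$

The spaces $\widehat N'$ and $M$ have the homotopy type of $n$-dimensional complexes, so every stable map from either of them to $\mathbb M$ is null. Thus $\widehat\rho_*$ kills the left side of (7). It sends the right side to $\rho_*\xi\neq0$. This contradiction proves Theorem D. ∎
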